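\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\nz}{{\mathbb N}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\sz}{{\mathbb S}}
\newcommand{\rpbar}{\overline{\rz}_+}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\wt}{\widetilde}
\newcommand{\bS}{\widetilde{\mathbf S}}
\newcommand{\bL}{\widetilde{\mathbf L}}
\newcommand{\spk}[1]{\langle#1\rangle}

\begin{document}

\title[Parametrices for $\psi$do with expansion at infinity]
{A short proof of the parametrix theorem\\
for pseudodifferential operators\\ with expansion at infinity}
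\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seiler proved that an elliptic parameter-dependent pseudodifferential operator
with expansion at infinity has a parametrix of the same kind, which is the exact
inverse for large values of the parameter. We give a short proof, on $\rz^n$ and
on closed manifolds, for all real orders and regularity numbers. The expansion at
infinity is shown to be equivalent to estimates for two derivations in the
parameter. Hence it passes to products and inverses by the product rule, and only
the calculus without parameter is needed. We also derive the Grubb-Seeley
resolvent-trace expansion from an Euler differential equation.

\vspace*{3mm}
\noindent\textbf{Keywords:} Pseudodifferential operators; parameter-ellipticity;
limit-operator; resolvent; trace expansion
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

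This note concerns the calculus of pseudodifferential operators ($\psi$do)
depending on a parameter $\mu\ge0$ that was introduced by Seiler in \cite{Seil}.
Its symbols of order $d$ and regularity number $\nu$ satisfy estimates of the type
studied by Grubb \cite{Grub} and have an \emph{expansion at infinity}
\begin{equation}\label{eq:intro}
 a(x,\xi;\mu)\sim\sum_{j=0}^{\infty}a^\infty_{[\nu+j]}(x,\xi)\,[\xi,\mu]^{d-\nu-j}.
\end{equation}
The leading coefficient defines the limit-operator. The main theorem of
\cite{Seil} says that invertibility of the principal symbol and of the
limit-operator yields a parametrix in the calculus which is the inverse for large
$\mu$. It appears there in three versions, as Theorems 5.10, 5.17 and 7.16
(numbers refer to the arXiv version). All three are contained in
Theorem~\ref{thm:main} below.

In \cite{Seil} the whole expansion \eqref{eq:intro} is carried through each step
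of the construction. This requires oscillatory integrals with values in the new
symbol spaces, asymptotic summation in these spaces, recursions for the
coefficients of inverses and, on manifolds, a procedure for exchanging
$[\xi,\mu]^\alpha$ for other order reductions. We need none of this. In
Section~\ref{sec:3} we show that \eqref{eq:intro} is equivalent to estimates for
the powers of the two operators
$$\partial_\mu\qquad\text{and}\qquad \mu^2\partial_\mu-(d-\nu)\mu .$$
They act on the parameter alone, so they commute with changes of coordinates and
obey the product rule for the composition of operators. It is then enough to show
that the inverse exists and has the right size. Its expansion comes from
differentiating $AA^{-1}=1$. This is done in Section~\ref{sec:4}, for $\rz^n$ and
for closed manifolds at once.

The ingredients have precedents. Estimates for derivatives with respect to $1/\mu$
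define the class of Grubb-Seeley \cite{GrSe}, and Gil-Loya \cite{GiLo} combine them
with estimates of Grubb's type. Our Lemma~\ref{lem:char} shows that Seiler's class
has a description of this kind. Correcting a symbolic parametrix by the inverse of
a model operator is a familiar device. It is used in \cite{Seil}, and by Vasy
\cite{Vasy} for related classes defined by conormal estimates. Both apply it to a
parametrix modulo smoothing operators, whereas a first-order parametrix suffices
here.

In Section~\ref{sec:5} we deduce the resolvent expansion of \cite{GrSe}, which is
Theorems 6.4 and 7.17 of \cite{Seil}. The proofs in \cite{GrSe,Grub05,Lesc,Seil}
split a $\xi$-integral into three regions and expand each part. We show instead
that the kernel satisfies an Euler equation in the spectral parameter up to a small
error. Detecting expansions by Euler operators is standard in Melrose's calculus of
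conormal functions \cite{Melr}; compare also \cite{GiLo}. The description of
Grubb's class by weighted spaces and the application to Toeplitz type operators
given in \cite{Seil} are not revisited. No result of \cite{Seil} is used.

The symbol spaces are introduced in the following places:
\begin{align*}
 \Sigma^{d,\nu},\ \wt S^{d,\nu}_{1,0},\ \bS^{d,\nu}_{1,0}:&\quad
   \text{Definition \ref{def:classes}}\\
 \bS^{d,\nu}_{hom},\ \bS^{d,\nu}:&\quad\text{Definition \ref{def:poly}}
\end{align*}

\section{Notations and symbol classes}\label{sec:2}

\subsection{Conventions}

The parameter $\mu$ ranges over $\rpbar=[0,\infty)$. We write
$\spk{y}=(1+|y|^2)^{1/2}$, and $[\xi,\mu]$ is a smooth positive function equal to
$|\xi,\mu|=|(\xi,\mu)|$ for $|\xi,\mu|\ge1$. By $\chi(\xi)$ we denote a
zero-excision function, i.e., a smooth function equal to $0$ near the origin and to
$1$ for large $|\xi|$. Whenever indices $d,\nu\in\rz$ occur, we put
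$$e=d-\nu .$$
The space $X$ is either $\rz^n$ or a closed $n$-dimensional manifold $M$. Symbols
may be matrix-valued, and operators on $M$ act between sections of vector-bundles,
which we omit from the notation.

\subsection{Operators without parameter}

Let $S^s_{1,0}(\rz^n)$ be the Fr\'echet space of symbols with
$|\partial_\xi^\alpha\partial_x^\beta a|\lesssim\spk{\xi}^{s-|\alpha|}$ uniformly on
$\rz^{2n}$. Let $L^s_{1,0}(X)$ be the corresponding Fr\'echet space of operators,
and $L^s(X)$ the subspace of poly-homogeneous ones. We use the following classical
facts; for the first three see \cite[Section 18.1]{Horm} and \cite{Kuma}.
\begin{itemize}
\item[(F1)] Composition corresponds to the Leibniz product $\#$ of symbols. For
 $N\ge0$ the map
 $(a,b)\mapsto a\#b-\sum_{|\alpha|<N}\partial^\alpha_\xi a\,D^\alpha_xb/\alpha!$
 is continuous from $S^s_{1,0}(\rz^n)\times S^{s'}_{1,0}(\rz^n)$ to
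 $S^{s+s'-N}_{1,0}(\rz^n)$.
\item[(F2)] Let $\kappa$ be a change of coordinates and let $\phi,\psi$ be test
 functions on its domain. The symbol of the push-forward of $\phi\,a(x,D)\psi$ has
 an expansion in terms
 $c(x)\xi^\gamma(\partial^\alpha_\xi a)(y,\kappa'(y)^t\xi)$, where
 $y=\kappa^{-1}(x)$, $2|\gamma|\le|\alpha|$ and $c$ is a test function. The leading
 term is $(\phi\psi a)(y,\kappa'(y)^t\xi)$. Subtracting the terms with
 $|\alpha|-|\gamma|<N$ leaves a continuous linear map
 $S^s_{1,0}(\rz^n)\to S^{s-N}_{1,0}(\rz^n)$.
\item[(F3)] Let $A\in L^s_{1,0}(X)$ and $C\in L^{-s}_{1,0}(X)$ be inverse to each
 other modulo $L^{-1}_{1,0}(X)$. Then $A$ has an inverse in $L^{-s}_{1,0}(X)$ modulo
 $L^{-\infty}(X)$. If the data and remainders depend smoothly on parameters in
 compact intervals, so do this inverse and its remainders.
\item[(F4)] If $P\in L^m_{1,0}(X)$ is an isomorphism $H^s\to H^{s-m}$ for some $s$,
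 then $P^{-1}\in L^{-m}_{1,0}(X)$ \cite{Beal,CoMe,Uebe}. Hence the invertible
 elements of the Fr\'echet algebra $L^0_{1,0}(X)$ form an open set, and inversion is
 continuous on it \cite{Wael}.
\end{itemize}
The spectral invariance (F4) is also used in \cite{Seil}.

\subsection{Seiler's classes}

\begin{definition}\label{def:classes}
Let $\Sigma^{d,\nu}$ be the space of all families of symbols $a(x,\xi;\mu)$, with no
regularity in $\mu$ required, such that for all $\alpha,\beta$
$$|\partial^\alpha_\xi\partial^\beta_xa|\lesssim
  \spk{\xi}^{\nu-|\alpha|}\spk{\xi,\mu}^{e}.$$
A smooth $a$ belongs to $\wt S^{d,\nu}_{1,0}$ if
$\partial_\mu^ja\in\Sigma^{d-j,\nu}$ for all $j$. It belongs to $\bS^{d,\nu}_{1,0}$
if there are $a^\infty_{[\nu+k]}\in S^{\nu+k}_{1,0}(\rz^n)$ with
\begin{equation}\label{eq:exp}
 a-\sum_{k<N}a^\infty_{[\nu+k]}\,[\xi,\mu]^{e-k}\in\wt S^{d,\nu+N}_{1,0}
 \qquad\text{for all }N\ge0.
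\end{equation}
We call $a^\infty:=a^\infty_{[\nu]}$ the limit-symbol of $a$.
\end{definition}

The following is immediate from the definition. The space $\bS^{d,\nu}_{1,0}$
contains $\bS^{d-1,\nu-1}_{1,0}$, and its elements with $a^\infty=0$ form the space
$\bS^{d,\nu+1}_{1,0}$. Moreover, $S^s_{1,0}(\rz^n)\subset\bS^{s,s}_{1,0}$ and
$[\xi,\mu]^s\in\bS^{s,0}_{1,0}$.

\begin{definition}\label{def:poly}
The space $\bS^{d,\nu}_{hom}$ consists of the functions
\begin{equation}\label{eq:hom}
 h(x,\xi;\mu)=|\xi|^\nu|\xi,\mu|^e
 f\Big(x,\frac{\xi}{|\xi|},\arctan\frac{|\xi|}{\mu}\Big),\qquad\xi\ne0,
\end{equation}
with $f\in\scrC^\infty_b(\rz^n\times\sz^{n-1}\times[0,\pi/2])$. The angular symbol of
$h$ is $|\xi|^\nu f(x,\xi/|\xi|,0)$. A symbol $a$ belongs to $\bS^{d,\nu}$ if there
are $a_j\in\bS^{d-j,\nu-j}_{hom}$ with
$$a-\chi\sum_{j<N}a_j\in\bS^{d-N,\nu-N}_{1,0}\qquad\text{for all }N\ge0 .$$
We call $a_0$ the principal symbol of $a$.
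\end{definition}

On the semi-sphere $|\xi,\mu|=1$ the last argument of $f$ is $\arcsin r$, where
$r=|\xi|$. So \eqref{eq:hom} says that $r^{-\nu}h$ is smooth up to $r=0$ in polar
coordinates around the point $(\xi,\mu)=(0,1)$. This is the condition imposed in
\cite{Seil}.

We write $\bL^{d,\nu}_{1,0}$ and $\bL^{d,\nu}$ for the corresponding
operator-families $A(\mu)$ on $X$, and keep the notation $\Sigma^{d,\nu}$ for
operators. On $M$ the requirement is that $\phi A(\mu)\psi$ have a symbol in the
class, for every chart (not necessarily connected) with trivializations and all test
functions $\phi,\psi$ on it.

\section{Expansion at infinity and two derivations}\label{sec:3}

\subsection{A characterization by estimates}

Put
$$\delta_e=\mu^2\partial_\mu-e\mu .$$
With $t=1/\mu$ we have $\mu^{-e}\delta_e^ja=(-\partial_t)^j(t^ea)$. By induction on
$j$, there are constants $c_{jk},c'_{jk}$ with
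\begin{equation}\label{eq:convert}
 \delta_e^j=\sum_{k\le j}c_{jk}\,\mu^{j+k}\partial_\mu^k,\qquad
 \partial_\mu^j=\sum_{k\le j}c'_{jk}\,\mu^{-j-k}\delta_e^k .
\end{equation}

\begin{lemma}\label{lem:char}
For a smooth function $a(x,\xi;\mu)$ the following are equivalent:
\begin{itemize}
\item[(a)] $a\in\bS^{d,\nu}_{1,0}$.
\item[(b)] $\partial_\mu^ja\in\Sigma^{d-j,\nu}$ and
 $\delta_e^ja\in\Sigma^{d+j,\nu+j}$ for all $j\ge0$.
\item[(c)] For all $\alpha,\beta,j$,
\begin{align}
 |\partial^\alpha_\xi\partial^\beta_x\partial_\mu^ja|
   &\lesssim\spk{\xi}^{d-|\alpha|-j}&&\text{where }\mu\le\spk{\xi},\label{eq:c1}\\
 |\partial^\alpha_\xi\partial^\beta_x\partial_t^j(t^ea)|
   &\lesssim\spk{\xi}^{\nu-|\alpha|+j}&&\text{where }0<t\le1/\spk{\xi}.\label{eq:c2}
\end{align}
\end{itemize}
In this case $\mu^{-e}a(\mu)\to a^\infty$ as $\mu\to\infty$, in $S^s_{1,0}(\rz^n)$
with $s=\nu+1+\max(e,0)$.
\end{lemma}

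\begin{proof}
(b)$\Leftrightarrow$(c). The weight $\spk{\xi,\mu}$ is comparable to $\spk{\xi}$ in
the first region and to $\mu$ in the second. So \eqref{eq:c1} is the first condition
of (b) restricted to the first region, and \eqref{eq:c2} is the second condition
restricted to the second region. In each region the other condition follows from
\eqref{eq:convert}.

(a)$\Rightarrow$(b). Each term $p\,[\xi,\mu]^{e-k}$ with
$p\in S^{\nu+k}_{1,0}(\rz^n)$ satisfies (c), hence (b). Indeed, \eqref{eq:c1} is
clear. In the second region $t^e[\xi,\mu]^{e-k}=t^kg(t\xi)$ with $g$ smooth. Applying
$\partial^\alpha_\xi\partial^j_t$ gives a sum of terms
$t^i\xi^\gamma g_1(t\xi)$ with $g_1$ smooth, $i\ge0$ and
$|\gamma|-i=j-k-|\alpha|$. These are $O(\spk{\xi}^{j-k-|\alpha|})$, which yields
\eqref{eq:c2}. Now use \eqref{eq:exp} with $N=j$. By \eqref{eq:convert},
$\delta_e^j$ maps the remainder space $\wt S^{d,\nu+j}_{1,0}$ into
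$\Sigma^{d+j,\nu+j}$. This proves the second condition of (b). The first is
\eqref{eq:exp} with $N=0$.

(c)$\Rightarrow$(a). By \eqref{eq:c2} with $j=0,1$, the function $t^ea$ converges as
$t\to0$, locally uniformly with all $(x,\xi)$-derivatives, to some
$p\in S^\nu_{1,0}(\rz^n)$. Then $a'=a-p\,[\xi,\mu]^e$ satisfies (c), and $u=t^ea'$
vanishes at $t=0$. Therefore
$$\partial_t^j(t^{e-1}a')=\int_0^1\tau^j\,(\partial_t^{j+1}u)(\tau t)\,d\tau,$$
and so $a'$ satisfies (c) with $(d,\nu+1)$ in place of $(d,\nu)$. After $N$ such
steps the remainder satisfies (c), hence (b), with $(d,\nu+N)$. This gives
\eqref{eq:exp}.

Finally, $\mu^{-e}a\to a^\infty$ pointwise by \eqref{eq:exp}, and
$\partial_t(t^ea)=-\mu^{-e}\delta_ea$ is bounded in $S^s_{1,0}(\rz^n)$ for $\mu\ge1$.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $h$ be smooth for $\xi\ne0$ and homogeneous of degree $d$ in $(\xi,\mu)$. Then
$h\in\bS^{d,\nu}_{hom}$ if and only if $\chi h\in\bS^{d,\nu}_{1,0}$. In this case
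$(\chi h)^\infty$ is $\chi$ times the angular symbol of $h$.
\end{lemma}

\begin{proof}
Define $f$ by \eqref{eq:hom}, and omit the arguments $x$ and $\xi/|\xi|$. Then
\begin{align*}
 h&=|\xi|^df_1(\mu/|\xi|),& f_1(s)&=\spk{s}^ef(\operatorname{arccot}s),\\
 t^eh&=|\xi|^\nu f_2(t|\xi|),& f_2(s)&=\spk{s}^ef(\arctan s).
\end{align*}
Thus $h\in\bS^{d,\nu}_{hom}$ if and only if all derivatives of $f_1$ and $f_2$ are
bounded for bounded $s$. These bounds give (c) for $\chi h$ by homogeneity.
Conversely, they follow from (b) by restriction to a large sphere $|\xi|=R$. The last
claim follows by letting $t\to0$.
\end{proof}

By (b), an element of $\bS^{d,\nu}_{1,0}$ that vanishes for large $|\xi|$ lies in every
$\bS^{d-N,\nu-N}_{1,0}$. So Lemma~\ref{lem:hom} has two consequences. First,
$a\in\bS^{d,\nu}$ if and only if $a$ has an asymptotic expansion in symbols from
$\bS^{d-j,\nu-j}_{1,0}$ that are homogeneous of degree $d-j$ for large $|\xi|$.
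Second, $a^\infty$ is then poly-homogeneous, and its components are the angular
symbols of the $a_j$.

\subsection{Composition and operators on manifolds}

\begin{lemma}\label{lem:transfer}
Let $T$ be a bilinear map which, for some fixed $N$ and all $s,s'$, is continuous from
$S^s_{1,0}(\rz^n)\times S^{s'}_{1,0}(\rz^n)$ to $S^{s+s'-N}_{1,0}(\rz^n)$. Applied for
each $\mu$, it maps
$$\Sigma^{d,\nu}\times\Sigma^{d',\nu'}\longrightarrow\Sigma^{d+d'-N,\nu+\nu'-N}.$$
The same holds with $\bS_{1,0}$ in place of $\Sigma$, and then
$T(a,b)^\infty=T(a^\infty,b^\infty)$. The analogous statements hold for linear maps.
\end{lemma}

\begin{proof}
Let $y=\spk{\xi}/\spk{\mu}$. The weight defining $\Sigma^{d,\nu}$ is comparable to
$\spk{\xi}^\nu\spk{\mu}^e\max(1,y)^e$. Say that $a$ has \emph{type} $\sigma$ if
$\spk{\mu}^{\sigma-e}a(\mu)$ is bounded in $S^{\nu+\sigma}_{1,0}(\rz^n)$, i.e., if the
symbol estimates hold with the weight $\spk{\xi}^\nu\spk{\mu}^ey^\sigma$. Consider the
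property
\begin{equation}\label{eq:type}
 \text{$a$ has some type $\sigma\ge0$, and also some type $\sigma\le e$.}
\end{equation}
It implies $a\in\Sigma^{d,\nu}$: use the first type for $y\le1$ and the second for
$y\ge1$. Conversely, let $a\in\Sigma^{d,\nu}$. Then $\chi(\xi/\spk{\mu})a$ has every
type $\sigma\ge e$, and $(1-\chi(\xi/\spk{\mu}))a$ has every type $\sigma\le0$. So $a$
is a sum of two families with \eqref{eq:type}. Types add under $T$, and hence $T$
preserves \eqref{eq:type}. This proves the first claim.

The second claim follows from Lemma~\ref{lem:char}(b), the product rule for
$\partial_\mu$, and the rule
\begin{equation}\label{eq:product}
 \delta_{e+e'}T(a,b)=T(\delta_ea,b)+T(a,\delta_{e'}b).
\end{equation}
The limit-symbol is obtained by passing to the limit in $T(\mu^{-e}a,\mu^{-e'}b)$. The
linear case is proved in the same way.
\end{proof}

Since $\partial_\mu$ and $\delta_e$ commute with localization, the equivalence
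(a)$\Leftrightarrow$(b) of Lemma~\ref{lem:char} also holds for operator-families on
$X$. For $A\in\bL^{d,\nu}_{1,0}$ we define the \emph{limit-operator}
$$A^\infty=\lim_{\mu\to\infty}\mu^{-e}A(\mu)\in L^\nu_{1,0}(X).$$
Its local symbols are the limit-symbols. On $M$, the limit-operator is defined in
\cite{Seil} as the leading coefficient of an expansion in order reductions
$\Lambda^{e-j}(\mu)$. The two definitions agree, because
$\mu^{-\alpha}\Lambda^\alpha(\mu)\to1$.

\begin{proposition}\label{prop:calculus}
The following holds on $X$.
\begin{itemize}
\item[i)] Composition maps $\Sigma^{d,\nu}\times\Sigma^{d',\nu'}$ to
 $\Sigma^{d+d',\nu+\nu'}$, and likewise for $\bL_{1,0}$ and $\bL$. The limit-operator is
 multiplicative.
\item[ii)] The principal symbol $\sigma(A)$ of $A\in\bL^{d,\nu}$ is well-defined on
 $(T^*X\setminus0)\times\rpbar$ and multiplicative. If it vanishes, then
 $A\in\bL^{d-1,\nu-1}$. Every function in $\bS^{d,\nu}_{hom}$ $($locally so, on $M)$ is a
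 principal symbol.
\item[iii)] If $A\in\bL^{d,\nu}_{1,0}$ and $A^\infty=0$, then $A\in\bL^{d,\nu+1}_{1,0}$.
 The same is true for $\bL$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:transfer} to the terms and to the remainders in (F1) and (F2). The
terms preserve homogeneity for large $|\xi|$. Hence all classes are stable under $\#$ and
under changes of coordinates, with the usual formulas for the principal symbol. This proves
i) and ii) on $\rz^n$.

On $M$ choose $\phi_i$ with $\sum\phi_i^2=1$ such that any three of their supports lie in
one chart with trivializations. By coordinate invariance, membership in a class can be
tested on the operators $\phi_iA\phi_j$. Moreover,
$\phi_iAB\phi_k=\sum_j(\phi_iA\phi_j)(\phi_jB\phi_k)$. A given principal symbol is attained
by $\sum\phi_iA_i\phi_i$, where $A_i$ quantizes it in the $i$-th chart. This proves i) and
ii) on $M$.

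Part iii) is local, and was noted after Definition~\ref{def:classes}. In the
poly-homogeneous case all angular symbols vanish, so it applies to each term and each
remainder of the expansion.
\end{proof}

\section{Ellipticity and parametrix}\label{sec:4}

\subsection{The main theorem}

The following is the notion of ellipticity from \cite[Definitions 5.9, 5.16, 7.15]{Seil}.

\begin{definition}\label{def:ell}
A family $A\in\bL^{d,\nu}$ is elliptic if
\begin{itemize}
\item[(E1)] $\sigma(A)$ is invertible for $\xi\ne0$ and, in case $X=\rz^n$,
 $|\sigma(A)^{-1}|\lesssim|\xi|^{-\nu}|\xi,\mu|^{-e}$;
\item[(E2)] $A^\infty:H^s\to H^{s-\nu}$ is invertible for some $s$.
\end{itemize}
A family $A\in\bL^{d,\nu}_{1,0}$ on $\rz^n$ with symbol $a$ is elliptic if it satisfies
{\rm(E2)} and
\begin{itemize}
\item[(E1$'$)] for some $R$, the symbol $a$ is invertible for $|\xi|\ge R$, with
 $|a^{-1}|\lesssim\spk{\xi}^{-\nu}\spk{\xi,\mu}^{-e}$.
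\end{itemize}
\end{definition}

Let $\calJ=\scrC^\infty_{\mathrm{comp}}(\rpbar,L^{-\infty}(X))$, and write $\equiv$ for
equality modulo $\calJ$. This space lies in all our classes. It is stable under
$\partial_\mu$, under $\delta_e$ and under composition with smooth families of $\psi$do.

\begin{theorem}\label{thm:main}
Let $d,\nu\in\rz$ and let $A\in\bL^{d,\nu}$ be elliptic, on $\rz^n$ or on a closed manifold.
Then there is a $B\in\bL^{-d,-\nu}$ with
$$AB\equiv1,\qquad BA\equiv1 .$$
In particular, $B(\mu)=A(\mu)^{-1}$ for large $\mu$. If $A\in\bL^{d,\nu}_{1,0}$ is elliptic on
$\rz^n$, the same holds with $B\in\bL^{-d,-\nu}_{1,0}$.
\end{theorem}

\begin{proof}
\textbf{Step 1: Two approximate inverses.} We first find $C,G\in\bL^{-d,-\nu}_{1,0}$ with
\begin{equation}\label{eq:CG}
 1-AC,\ 1-CA\in\bL^{-1,-1}_{1,0},\qquad 1-AG,\ 1-GA\in\bL^{0,1}_{1,0}.
\end{equation}
By (E2) and (F4), $(A^\infty)^{-1}\in L^{-\nu}_{1,0}(X)$. Put $G=(A^\infty)^{-1}W$, where
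$W=[D,\mu]^{-e}$ on $\rz^n$ and $W=\sum\phi_i[D,\mu]^{-e}\phi_i$, in local coordinates, on $M$.
Then $AG$ and $GA$ have limit-operator $1$, and Proposition~\ref{prop:calculus}.iii) applies.

Assume (E1) and write $\sigma(A)$ in the form \eqref{eq:hom}. On $\rz^n$, (E1) says that $f^{-1}$
is bounded. On $M$, the invertible operator $A^\infty$ is elliptic, so the angular symbol is
invertible. Then $f$ is invertible on the whole closed interval $[0,\pi/2]$, and $f^{-1}$ is
locally bounded by compactness. In both cases $\sigma(A)^{-1}$ is of class $\bS^{-d,-\nu}_{hom}$.
Take $C\in\bL^{-d,-\nu}$ with this principal symbol.

Assume (E1$'$) instead. Let $C$ have the symbol $\chi a^{-1}$, where $\chi=0$ for $|\xi|\le R$. It
satisfies Lemma~\ref{lem:char}(b) by the product rule and the identities
$\partial a^{-1}=-a^{-1}(\partial a)a^{-1}$ and $\delta_{-e}a^{-1}=-a^{-1}(\delta_ea)a^{-1}$. Now
\eqref{eq:CG} follows from (F1) with $N=1$ and Lemma~\ref{lem:transfer}.

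\textbf{Step 2: The inverse for large $\mu$.} Put $B_0=C+G(1-AC)$. Then
$$1-AB_0=(1-AG)(1-AC)\in\Sigma^{-1,0}.$$
The weight of this class is $\spk{\xi,\mu}^{-1}$. Hence $AB_0\to1$ in $L^0_{1,0}(X)$ as
$\mu\to\infty$. By (F4), $(AB_0)^{-1}$ exists and is bounded in $L^0_{1,0}(X)$ on some interval
$[\mu_0,\infty)$. So $B_0(AB_0)^{-1}$ is a right inverse of $A$ there. In the same way
$C+(1-CA)G$ leads to a left inverse. Thus $A^{-1}$ exists for $\mu\ge\mu_0$, after enlarging
$\mu_0$, and satisfies the estimates of $\Sigma^{-d,-\nu}$. It is a smooth function of $\mu$ with
values in $L^{-d}_{1,0}(X)$, because
$$A(\mu)^{-1}-A(\mu')^{-1}=A(\mu)^{-1}\big(A(\mu')-A(\mu)\big)A(\mu')^{-1}.$$
On $[0,\mu_0+2]$ choose a smooth parametrix by (F3), and join it to $A^{-1}$ by a partition of
unity in $\mu$. We obtain a smooth family $B\in\Sigma^{-d,-\nu}$ with $AB\equiv BA\equiv1$.

\textbf{Step 3: The expansion at infinity.} Differentiate $AB\equiv1$, using \eqref{eq:product},
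and multiply from the left by $B$. This gives
$$\partial_\mu B\equiv-B(\partial_\mu A)B,\qquad \delta_{-e}B\equiv-B(\delta_eA)B .$$
By induction, $\delta_{-e}^jB$ is, modulo $\calJ$, a linear combination of products
$$B(\delta_e^{j_1}A)B\cdots(\delta_e^{j_k}A)B,\qquad j_1+\dots+j_k=j .$$
These lie in $\Sigma^{-d+j,-\nu+j}$. Likewise $\partial_\mu^jB\in\Sigma^{-d-j,-\nu}$. By
Lemma~\ref{lem:char}, $B\in\bL^{-d,-\nu}_{1,0}$.

\textbf{Step 4: Poly-homogeneity.} Let $A\in\bL^{d,\nu}$, so that $Z=1-AC\in\bL^{-1,-1}$. Since
$B(1-Z)\equiv C$,
$$B-\sum_{k<N}CZ^k\equiv BZ^N\in\bL^{-d-N,-\nu-N}_{1,0}\qquad\text{for all }N.$$
As $CZ^k\in\bL^{-d-k,-\nu-k}$, collecting components of equal degree shows that
$B\in\bL^{-d,-\nu}$.
\end{proof}

\begin{remark}\label{rem:uniform}
Suppose that $A$ depends smoothly on a further parameter $\theta$ in a compact interval and is
elliptic uniformly in $\theta$. Then the construction is smooth in $\theta$, and $\mu_0$ and all
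estimates for $B$ are uniform in $\theta$.
\end{remark}

\subsection{Positive regularity number}

The variant \cite[Theorem 5.21]{Seil} follows quickly. Let $S^d$ be the usual class of
poly-homogeneous symbols $p\sim\sum p_k$ in which $\mu$ is an additional covariable. These classes
are stable under $\#$, see \cite[Section 9]{Shub}.

\begin{corollary}
Let $\nu$ be a positive integer and $a=p+\wt a$ with $p\in S^d$ and $\wt a\in\bS^{d,\nu}$. Assume
that the principal symbol $a_0$, extended by continuity, is invertible for $(\xi,\mu)\ne0$, with
$|a_0^{-1}|\lesssim|\xi,\mu|^{-d}$. Then there is a $b\in S^{-d}+\bS^{-d,\nu}$ with
$a\#b\equiv b\#a\equiv1$.
\end{corollary}

\begin{proof}
We have $t^dp_k=t^kp_k(x,t\xi;1)$, and the remainder of $p$ after $j$ terms lies in
$\wt S^{d,j}_{1,0}$. So the proof of (a)$\Rightarrow$(b) in Lemma~\ref{lem:char} shows that
$S^d\subset\bS^{d,0}_{1,0}$, with $p^\infty=p_0(x,0;1)$. In particular
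$S^{d-k}\subset\bS^{d-k,-k}_{1,0}$ for all $k$, and therefore $S^d\subset\bS^{d,0}$.

Hence $a$ is elliptic in $\bS^{d,0}$, with $a^\infty=p^\infty=a_0(x,0;1)$. Let $b\in\bS^{-d,0}$ be
the parametrix from Theorem~\ref{thm:main}. Put $g=(p^\infty)^{-1}[\xi,\mu]^{-d}$ and $r=1-p\#g$.
Then $r\in S^0\cap\bS^{0,1}$. For $q=g\#\sum_{k<\nu}r^{\#k}\in S^{-d}$ we get
$1-a\#q=r^{\#\nu}-\wt a\#q\in\bS^{0,\nu}$. Thus
$b\equiv q+b\#(1-a\#q)\in S^{-d}+\bS^{-d,\nu}$.
\end{proof}

\section{Expansion of the resolvent}\label{sec:5}

Let $P\in L^m(X)$ with $m$ a positive integer, and let $Q\in L^\omega(X)$ with $\omega\in\rz$. Let
$\Lambda=\{re^{i\theta}\mid r\ge0,\ \theta_0\le\theta\le\theta_1\}$, where
$0<\theta_1-\theta_0<2\pi$. We assume that $\lambda-\sigma(P)$ is invertible for
$\lambda\in\Lambda$ and $\xi\ne0$, with
$$|(\lambda-\sigma(P))^{-1}|\lesssim(|\lambda|+|\xi|^m)^{-1}.$$
On $M$ this estimate follows from the invertibility.

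\begin{theorem}[Grubb-Seeley]\label{thm:trace}
Let $\ell$ be a positive integer with $d:=\omega-m\ell<-n$. Then $\lambda-P$ is invertible for
large $\lambda\in\Lambda$. The restriction $K(x;\lambda)$ of the kernel of $Q(\lambda-P)^{-\ell}$
to the diagonal satisfies
$$K(x;\lambda)\sim\sum_{j=0}^\infty c_j(x)\lambda^{\frac{n+\omega-j}{m}-\ell}
 +\sum_{k=0}^\infty\big(c_k'(x)\log\lambda+c_k''(x)\big)\lambda^{-\ell-k}$$
in $\scrC^\infty_b(X)$, uniformly as $\lambda\to\infty$ in $\Lambda$. On a closed manifold,
integration gives the corresponding expansion of $\operatorname{Tr}Q(\lambda-P)^{-\ell}$.
\end{theorem}

\begin{proof}
\textbf{Step 1: The symbols.} The family $e^{i\theta}\mu^m-P\in\bL^{m,0}$ has limit-operator
$e^{i\theta}$ and is elliptic uniformly in $\theta$. By Theorem~\ref{thm:main} and
Remark~\ref{rem:uniform}, $(\lambda-P)^{-1}$ exists for large $\lambda\in\Lambda$. By (F4) it is
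holomorphic with values in $L^{-m}_{1,0}(X)$. Let $q_N$ be the symbol of
$QP^N(\lambda-P)^{-\ell-N}$, localized in a chart if $X=M$. Then $K=(2\pi)^{-n}\int q_0\,d\xi$. For
$\lambda=e^{i\theta}\mu^m$ and large $\mu$, the symbol $q_N$ agrees with an element of
$\bS^{d,\omega+mN}$, uniformly in $\theta$.

\textbf{Step 2: An Euler equation.} Put $z_j=(n+d-j)/m$ and $w_k=-\ell-k$. Fix $s<0$ different from
all these numbers. Let $J$ be the number of the $z_j$, and $N$ the number of the $w_k$, that exceed
$s$. With $\vartheta=\lambda\partial_\lambda$ we claim that
\begin{equation}\label{eq:euler}
 \prod_{j<J}(\vartheta-z_j)\prod_{k<N}(\vartheta-w_k)\,K=O(|\lambda|^s)
 \qquad\text{in }\scrC^\infty_b .
\end{equation}
Differentiating the resolvent gives $(\vartheta-w_k)q_k=w_kq_{k+1}$. So the second product turns $K$
into a multiple of $\int q_N\,d\xi$. Let $E=\xi\cdot\partial_\xi+\mu\partial_\mu$. Since
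$\mu\partial_\mu=m\vartheta$ and $d<-n$, integration by parts gives
$$m^J\prod_{j<J}(\vartheta-z_j)\int q_N\,d\xi=\int r\,d\xi,\qquad
  r=\prod_{j<J}(E-d+j)\,q_N .$$
The operator $E$ preserves every class $\wt S_{1,0}$, and $E-d+j$ annihilates the $j$-th term of the
expansion of $q_N$ for large $|\xi|$. Hence $r\in\wt S^{d-J,\omega+mN-J}_{1,0}$. As $w_N<s<0$,
$$|\partial_x^\beta r|\lesssim\spk{\xi}^{\omega+mN-J}\spk{\xi,\mu}^{mw_N}
  \le\spk{\xi}^{d-J-ms}\mu^{ms}.$$
This is integrable in $\xi$ because $z_J<s$, and \eqref{eq:euler} follows.

\textbf{Step 3: Solving the equation.} Let $F=O(|\lambda|^s)$ be continuous for large
$\lambda\in\Lambda$ and holomorphic in the interior. For $z>s$, the function
$$I_zF(\lambda)=-\int_1^\infty\tau^{-z-1}F(\tau\lambda)\,d\tau$$
has the same properties, and $(\vartheta-z)I_zF=F$. Apply $I_z$ to the left-hand side of
\eqref{eq:euler} once for each factor. We find that $K$ differs by $O(|\lambda|^s)$ from a holomorphic
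solution of the homogeneous equation. Such a solution is a linear combination of the powers
$\lambda^{z_j}$ and $\lambda^{w_k}$ and, when $w_k$ equals some $z_j$, of $\lambda^{w_k}\log\lambda$.
No non-trivial combination of these functions is $O(|\lambda|^s)$. So the coefficients do not change
when $s$ is decreased, and the theorem follows by letting $s\to-\infty$.
\end{proof}

\end{document}
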